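\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf A converse to logarithmic tensor category theory:
Balanced categories as categories of generalized modules for a
vertex operator algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
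\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang constructed braided monoidal structure on
suitable categories of generalized modules for a vertex operator
algebra. We prove a converse. Under a countability assumption, a linear
braided monoidal category with finite-dimensional morphism spaces is
equivalent to a category of modules, with its $P(z)$-tensor products,
associativity isomorphisms and braiding, if and only if it has a twist.
Neither semisimplicity nor rigidity is assumed, and the central charge
is arbitrary. In particular, every finite ribbon category occurs for a
vertex operator algebra of CFT type. The algebras we construct are not
simple, and the module categories need not be closed under images and
contragredients. We show that this closure cannot be required in general.
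\end{abstract}

\tableofcontents
\vspace{2em}

The series of papers ending with \cite{HLZ8} passes from logarithmic
intertwining operators to braided monoidal categories, and its last
remark stresses that this passage discards analytic information. In this
paper we ask whether the analysis leaves any trace in the result. That
is, which braided monoidal categories are obtained?

One trace is the twist $e^{2\pi iL(0)}$. Further structure appears under
further hypotheses: closure under contragredients gives a
Grothendieck--Verdier duality \cite{ALSW}, and additional conditions give
rigidity \cite{Mc}. In the other direction, the published realization
theorems known to us treat particular families. These include quantum
groups \cite{KL}, twisted doubles of finite groups \cite{EG}, fusion
categories of type $\mathfrak{sl}_N$ \cite{CGY}, the reverses of certain
module categories \cite{DLRW}, and the logarithmic Kazhdan--Lusztig
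correspondences studied in \cite{CLR}. There are also obstructions: the
signed semion category is not ribbon equivalent to the module category of
any strongly rational vertex operator algebra \cite{Sem}.

We prove that for general vertex operator algebras the twist is the only
obstruction. This gives a single realization theorem for all finite ribbon
categories, semisimple or not, and for nonrigid categories as well. It
does not settle the reconstruction problem for rational or
$C_2$-cofinite algebras, since our algebras are neither. The precise
scope is discussed in Proposition \ref{closure} and Remark \ref{scope}.

\section{The realization of balanced categories}

In this section we construct a vertex operator algebra from a given
category and determine all the intertwining operators among the modules
attached to its objects. A {\it module} will mean a direct sum of
finite-dimensional generalized eigenspaces of $L(0)$, with the real parts
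of the weights bounded below. Intertwining operators are logarithmic, as
in \cite{HLZ2}. We make two assumptions.

\begin{assum}\label{as1}
$\B$ is a nonzero additive $\C$-linear braided monoidal category with
finite-dimensional morphism spaces. Its unit is $\I$ and its braiding is
$\beta$. By coherence we take it to be strict.
\end{assum}

\begin{assum}\label{as2}
Either $\B$ has countably many isomorphism classes of objects, or $\B$ is
abelian, its tensor product is right exact, and there is a countable set
of objects such that every object is a quotient of a finite direct sum of
them.
\end{assum}

A {\it twist} is a natural automorphism $\theta$ of the identity functor
such that
$\theta_{X\otimes Y}=\beta_{Y,X}\beta_{X,Y}(\theta_X\otimes\theta_Y)$.
A braided monoidal category with a twist is {\it balanced}. The following
definition records the conclusions of logarithmic tensor category theory.

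\begin{defi}\label{hlz}
{\rm Let $V$ be a vertex operator algebra. A full additive subcategory
$\mathcal C$ of the category of $V$-modules, containing $V$, is an
{\it HLZ category} if the following hold.
\begin{enumerate}
\item $P(z)$-tensor products exist in $\mathcal C$, in the sense of
\cite{HLZ3}.
\item Products and iterates of two intertwining operators among objects of
$\mathcal C$ converge absolutely. Products of three satisfy the
convergence and regularity condition in Assumption 12.2 of \cite{HLZ8}.
\item For $|z_1|>|z_2|>|z_1-z_2|>0$ there is a unique isomorphism whose
natural extension takes
$w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)$ to
$(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3$.
\item The data of Section 12.2 of \cite{HLZ8} make $\mathcal C$ a braided
monoidal category.
\end{enumerate}}
\end{defi}

Our main result is Theorem \ref{main}. It states that $\B$ is braided
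monoidally equivalent to an HLZ category if and only if it has a twist,
and that the twist and the central charge can then be prescribed.

We begin with a free algebra of fields whose correlation functions have
the monodromy of $\B$. Free vertex algebras with prescribed orders of
locality are studied in \cite{R}, and their description as duals of spaces
of functions is the method of \cite{FS}. The operadic viewpoint on
intertwining operators comes from \cite{HL}; see also \cite{Mo}. The free
algebra may have far too many intertwining operators. The main new step is
to adjoin fields which replace a generator by an arbitrary vector. The
Jacobi identity for these fields forces every intertwining operator to
come from a morphism of $\B$.

\subsection{Tensor products at a configuration of points}

Until Section \ref{last} we fix a twist $\theta$. Let $\ell_X$ be the
endomorphism $\frac1{2\pi i}\log\theta_X$, where the branch is chosen so
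that the eigenvalues have real parts in $[0,1)$. It is natural in $X$, and
$\ell_\I=0$. We also fix a countable set $\G$ of objects containing $\I$
and closed under $\oplus$ and $\otimes$. We require it to meet every
isomorphism class in the first case of Assumption \ref{as2}, and to contain
the given generators in the second.

\begin{lemma}\label{dense}
For objects $X_1,\dots,X_r$, the morphisms $g_1\otimes\cdots\otimes g_r$,
where the $g_a:G\to X_a$ have domains in $\G$, are jointly epimorphic.
Every family of bilinear maps
\[
\lambda:\Hom(G,X)\times\Hom(G',Y)\to\Hom(G\otimes G',Z)
\]
natural in $G,G'\in\G$ has the form $\lambda(g,g')=f\circ(g\otimes g')$
for a unique $f:X\otimes Y\to Z$.
\end{lemma}
\pf In the first case this is Yoneda's lemma. In the second case the first
assertion follows from right exactness. Choose presentations of $X$ and
$Y$ by objects of $\G$, with epimorphisms $p$ and $p'$. By naturality and
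right exactness, $\lambda(p,p')=f\circ(p\otimes p')$ for a unique $f$. Now
apply this to the epimorphisms $(p,g)$ and $(p',g')$. Naturality shows that
they give the same $f$, and that $\lambda(g,g')=f\circ(g\otimes g')$.
\epfv

For a finite set $R$, let $\Conf_R\subset\C^R$ be the set of tuples of
distinct points, and let $\Delta(z)$ be the product of their differences.
The coherence theorem for braided monoidal categories \cite{JS} assigns to
a family $X=(X_a)_{a\in R}$ an object $[X]_z$ for each $z\in\Conf_R$,
functorially in $X$. It also assigns a {\it transport} isomorphism to each
homotopy class of paths. We use the following properties.

\begin{itemize}
\item[(T1)] For real $z_1>\cdots>z_r$ we have
$[X]_z=X_1\otimes\cdots\otimes X_r$, and transport within this region is
the identity. A clockwise half-turn of two neighboring points gives
$\beta$.
\item[(T2)] Let $z\in\Conf_r$ and $\eta\in\Conf_s$, with
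$|\eta_b|<|z_a-z_r|$ for all $a<r$ and all $b$. Put
$z\circ\eta=(z_1,\dots,z_{r-1},z_r+\eta_1,\dots,z_r+\eta_s)$. There are
identifications
\[
[X_1,\dots,X_{r-1},Y_1,\dots,Y_s]_{z\circ\eta}
=[X_1,\dots,X_{r-1},[Y]_\eta]_z,
\]
compatible with transport and with one another. For $s=0$,
$[Y]_\eta=\I$.
\item[(T3)] Transport around the loop $e^{i\vartheta}z$,
$0\le\vartheta\le2\pi$, is
$\theta_{[X]_z}^{-1}\circ[(\theta_{X_a})_a]_z$.
\end{itemize}

Applying a linear functor with finite-dimensional values to $[X]_z$ gives
a local system on $\Conf_R$. We put a norm on it by transporting a fixed
norm from the region in (T1), along paths made of a bounded number of
straight segments. A path made of boundedly many segments and rotation
arcs has boundedly many crossings, so such paths give only finitely many
braids. Thus transport along them, and the identifications in (T2), have
bounded norm.

A holomorphic section has {\it moderate growth} if its norm is at most
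$C(1+|z|)^p|\Delta(z)|^{-p}$ for some $C$ and $p$. We need one consequence
of Deligne's theorem \cite[II.4.1, II.5.9]{D}: {\it the sections of
moderate growth span every fiber of a local system on $\Conf_R$}. Indeed,
they include the algebraic sections of the corresponding bundle with
regular connection, and $\Conf_R$ is affine.

Let $\vv$ be the Lie algebra spanned by the Virasoro operators $L(m)$,
$m\ge-1$.

\begin{defi}
{\rm A {\it system} is a linear functor $A$ from $\B$ to $\vv$-modules,
with natural gradings $A(X)=\coprod_{q,d\in\Z}A(X)^{(q)}_d$ by
{\it charge} $q$ and {\it degree} $d$, together with {\it products}
\[
\mu_z:\bigotimes_{a\in R}A(X_a)\to\overline{A([X]_z)},
\qquad z\in\Conf_R.
\]
The bar denotes completion with respect to degree. We write $\pi_d$ for
the projection to degree $d$, and $f_*$ for $A(f)$. The spaces
$A(X)^{(q)}_d$ are finite dimensional and, for fixed $X$ and $q$, vanish
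for sufficiently negative $d$. The operator $L(m)$ preserves charge and
lowers degree by $m$, and $L(0)=d+(\ell_X)_*$ in degree $d$. The products
add charges, are natural in the $X_a$ and under bijections of $R$, and
satisfy:
\begin{itemize}
\item[(S1)] Each $\pi_d\mu_z(x)$ is holomorphic in $z$ and has moderate
growth.
\item[(S2)] $\mu_{(0)}=\id$,
$\partial_{z_a}\mu_z(x)=\mu_z(\dots,L(-1)x_a,\dots)$, and
\[
L(m)\mu_z(x)=\sum_a\sum_{j=-1}^m\binom{m+1}{j+1}z_a^{m-j}
\mu_z(\dots,L(j)x_a,\dots).
\]
\item[(S3)] In the situation of (T2), with absolute convergence in each
degree,
\[
\mu_{z\circ\eta}(x_1,\dots,x_{r-1},y_1,\dots,y_s)
=\sum_d\mu_z(x_1,\dots,x_{r-1},\pi_d\mu_\eta(y_1,\dots,y_s)).
\]
\end{itemize}
The empty product is denoted by $\one\in A(\I)$. A {\it homomorphism} of
systems is a natural $\vv$-linear map preserving the gradings and the
products. A system is {\it conformal} if there is $\omega\in A(\I)_2$ such
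that the coefficients of $\mu_{(z,0)}(\omega,\cdot)$ extend the actions of
$\vv$ to actions of the Virasoro algebra.}
\end{defi}

Integrating (S2) gives
\begin{equation}\label{scale}
\mu_{z+a}(x)=e^{aL(-1)}\mu_z(x),\qquad
\mu_{t\eta}(t^{L(0)}y_1,\dots,t^{L(0)}y_s)=t^{L(0)}\mu_\eta(y).
\end{equation}
Here the path used for transport is determined by the choice of $\log t$.
On the left side of (S3), replace $\eta$ by $t\eta$ and $y_b$ by
$t^{L(0)}y_b$, and apply $t^{-\ell}$ to the object $[Y]_\eta$. By (T3) the
result is a single-valued holomorphic function of $t$ on a punctured disc
of radius greater than $1$. By (\ref{scale}), (S3) says that the terms on
its right side are the Laurent coefficients of this function. In
particular, the convergence in (S3) is locally uniform.

A vertex algebra with such gradings and a compatible action of $\vv$ is a
system for the category of vector spaces. Its tensor product with a system
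for $\B$ satisfies (S1)--(S3), because Laurent expansions can be
multiplied.

Define $\Y_{X,Y}(x,z)y$ by continuing $\mu_{(z,0)}(x,y)$ analytically from
$z=1$ and transporting it back to $\overline{A(X\otimes Y)}$.

\begin{propo}\label{va}
If $A$ is a conformal system, then $A(\I)$ is a conformal vertex algebra
and $A(X)$ is a generalized module, with vertex operators $\Y_{\I,\I}$ and
$\Y_{\I,X}$. The maps $f_*$ are module maps, and $\Y_{X,Y}$ is an
intertwining operator of type $\binom{A(X\otimes Y)}{A(X)\;A(Y)}$.
\end{propo}
\pf By (\ref{scale}),
$\Y_{X,Y}(x,z)y=z^{L(0)}\mu_{(1,0)}(z^{-L(0)}x,z^{-L(0)}y)$. This is a
lower truncated series in powers of $z$ and $\log z$, and it is a Laurent
series if $X=\I$. The $L(-1)$-derivative property is part of (S2). The
vacuum and creation properties follow from (S3) with $s=0$ and from
(\ref{scale}).

For $v\in A(\I)$, a matrix coefficient of $\mu_{(u,z,0)}(v,x,y)$ is
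single valued in $u$, because braiding with $\I$ is trivial. By (S1) it is
a rational function of $u$, with finite poles only at $0$ and $z$. By (S3)
its expansions at $\infty$, $0$ and $z$ are the two products and the
iterate of the vertex operator of $v$ with $\Y_{X,Y}(x,z)$. This is the
Jacobi identity; see \cite{FHL}. The assertion about $f_*$ is the
naturality of $\mu$. \epfv

Every system can be made conformal. The argument is the usual reduction of
conformal blocks of induced modules; compare \cite{KL} and \cite{FB}.

\begin{propo}\label{induce}
Let $E$ be a system and let $c\in\C$. Let $\hat E(X)$ be the Virasoro
module of central charge $c$ induced from the $\vv$-module $E(X)$. Then the
products of $E$ extend to make $\hat E$ a conformal system, with
$\omega=L(-2)\one$.
\end{propo}
\pf Let $f(y)$ be a rational function with finite poles only at the $z_a$.
Put $T_a(f)=\sum_jf_{a,j}L(j)$, where $f=\sum_jf_{a,j}(y-z_a)^{j+1}$.
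Define $T_\infty(f)$ in the same way from the expansion in powers of $y$
at infinity. By the residue theorem, the operators $\sum_aT_a(f)$ on
$\bigotimes_a\hat E(X_a)$ and $T_\infty(f)$ on
$\overline{\hat E([X]_z)}$ represent the same central extension of the Lie
algebra of vector fields $f\partial_y$.

The function $(y-z_a)^{-p}$, $p\ge1$, acts by $L(-p-1)$ on the factor $a$
and through $\vv$ on the other factors. So by the
Poincar\'e--Birkhoff--Witt theorem, $\bigotimes_a\hat E(X_a)$ is induced
from the module $\bigotimes_aE(X_a)$ for the polynomial vector fields. By
(S2), $\mu_z$ has a unique extension satisfying
\begin{equation}\label{ward}
T_\infty(f)\circ\mu_z=\mu_z\circ\sum_aT_a(f).
\end{equation}
For $f=(y-z_a)^{-p}$ this is a recursion which removes one operator
$L(-m)$, $m\ge2$, from the arguments. Hence the new matrix coefficients are
combinations of the old ones with coefficients in $\C[z,\Delta^{-1}]$, and
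(S1) holds.

Differentiate (\ref{ward}) and use $[L(-1),T_a(f)]=-T_a(f')$. We find that
$\partial_{z_a}\mu_z-\mu_z\circ L(-1)$, with $L(-1)$ acting on the factor
$a$, also satisfies (\ref{ward}). It vanishes on $\bigotimes_aE(X_a)$, so
it is zero. The rest of (S2) follows from (\ref{ward}) and uniqueness.

For (S3), replace $\eta$ by $t\eta$ and expand both sides in powers of $t$
and $\log t$. The left side satisfies the recursion for the configuration
$z\circ t\eta$, with its rational coefficients expanded in $t$. The right
side satisfies the same recursion. To see this, expand $f$ in an annulus
about $z_r$ surrounding the points $z_r+t\eta_b$, and apply (\ref{ward}) to
$\mu_{t\eta}$ and then to $\mu_z$. Only finitely many terms contribute to
each power of $t$. The two expansions agree on arguments in $E$, and
therefore on all arguments. The expansion of the left side converges at
$t=1$, by the description of (S3) in terms of Laurent coefficients. This
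proves (S3).

Finally, (\ref{ward}) with $f=(y-z)^{-1}$ gives
$\mu_{(z,0)}(L(-2)\one,w)=\sum_{m\in\Z}L(m)w\,z^{-m-2}$. \epfv

\subsection{A free system}

List the objects of $\G$ as $G_1,G_2,\dots$, repeating each infinitely
often. We call the indices {\it letters}. Let $N_{ij}=N_{ji}$, $i\ne j$, be
nonnegative integers, to be specified in (\ref{N}). For a finite set $S$ of
letters put
\[
b_S=2+\sum_{i<j\in S}N_{ij},
\]
and let $\mathcal H_S(X)$ be the local system on $\Conf_S$ with fibers
$\Hom([G]_z,X)$, where $G=(G_i)_{i\in S}$.

Let $F$ be a holomorphic section of the dual of $\mathcal H_S(X)$, defined
where all $|z_i|<r$, with $0<r\le\infty$. We call $F$ {\it admissible} if
on each smaller polydisc
\[
\|F_z\|\le C\prod_{i<j}|z_i-z_j|^{-N_{ij}}.
\]
For $t\in\C^\times$ put
\[
(t^*F)_z(h)=F_{tz}\big(t^{-\ell_X}\circ h\circ[(t^{\ell_{G_i}})_i]_z\big).
\]
By (T3) this does not depend on the choice of $\log t$. Let $\Gamma_S(X)_d$
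be the space of admissible sections on all of $\Conf_S$ satisfying
$t^*F=t^dF$, and let $\Gamma_S(X)=\coprod_{d\in\Z}\Gamma_S(X)_d$.

\begin{lemma}\label{sections}
\begin{enumerate}
\item An admissible section $F$ on a polydisc is a series $\sum_dF_d$ with
$F_d\in\Gamma_S(X)_d$, converging absolutely and locally uniformly.
\item $\Gamma_S(X)_d$ is finite dimensional, and it is zero for $d<-b_S$.
\item $\Gamma_S(X)$ spans every fiber of the dual of $\mathcal H_S(X)$.
\end{enumerate}
\end{lemma}
\pf Let $F_d$ be the coefficient of $t^d$ in the Laurent expansion of
$t^*F$. It is an average of rotations of $F$, so it is admissible, and it
extends to $\Conf_S$ by homogeneity. This proves the first assertion.

As $t\to0^+$, the operators $t^{-\ell_X}$ and $[(t^{\ell_{G_i}})_i]_z$ are
both $O(t^{-1})$. So $(t^*F)_z=O(t^{-b_S})$, which gives the bound on $d$.
Choose finitely many sections $\lambda_a$ of $\mathcal H_S(X)$, of moderate
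growth, which form a basis at one point. For $F\in\Gamma_S(X)_d$ the
functions $\langle F,\lambda_a\rangle$ are single valued and of moderate
growth, with an exponent $p$ independent of $F$. Thus the functions
$\Delta^p\langle F,\lambda_a\rangle$ are polynomials of bounded degree.
They determine $F$, so the second assertion follows.

A section of moderate growth becomes admissible after multiplication by a
power of $\Delta$. The third assertion therefore follows from Deligne's
theorem and the first assertion. \epfv

Define
\[
A_S(X)=\coprod_d\Gamma_S(X)_d^*,\qquad A(X)=\coprod_SA_S(X).
\]
In particular, $A_\emptyset(X)=\Hom(\I,X)$, in degree $0$. Give $A_S$ the
charge $q_S=\sum_{k\in S}q_k$, where the $q_k$ are even integers chosen
successively so that
\begin{equation}\label{q}
q_k>2\sum_{i<k}q_i,\qquad q_k>b_{\{1,\dots,k\}}.
\end{equation}
Then $q_S$ determines $S$. Let $L(m)$ act on $A_S(X)$ as the transpose of
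\[
F\mapsto\sum_{i\in S}\big(z_i^{m+1}\partial_{z_i}F
+(m+1)z_i^m\,F\circ\ell_i\big),
\]
where $\ell_i$ is precomposition with $\ell_{G_i}$ in the place $i$. This
operator preserves admissibility. Indeed, on a bounded set and for small
$\epsilon$, the map $z_i\mapsto z_i+\epsilon z_i^{m+1}$ changes mutual
distances by bounded factors, and we apply Cauchy's estimate in
$\epsilon$. These operators satisfy the relations of $\vv$. Differentiating
$t^*F=t^dF$ shows that $L(0)=d+(\ell_X)_*$.

To define the products, we represent vectors by measures. A compactly
supported measure $\m$ on $\Conf_S$ with values in $\mathcal H_S(X)$ has a
class $[\m]\in\overline{A_S(X)}$. If $F$ is admissible on a polydisc
containing its support, then Lemma \ref{sections} gives
\begin{equation}\label{int}
\int F\,d\m=\sum_d\langle F_d,[\m]\rangle .
\end{equation}
Every $x\in A_S(X)_d$ is the class of a measure $\m$ in the unit polydisc.
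To find one, write $x$ on $\Gamma_S(X)_d$ as a sum of point evaluations,
and then average over rotations against $e^{-id\vartheta}$. For $0<t\le1$,
the measure
\begin{equation}\label{small}
\m_t:F\mapsto t^{-d}\int t^*F\,d\m
\end{equation}
also has class $x$. It is supported in the polydisc of radius $t$, at
configurations whose mutual distances are at least $t/C$. Its total mass is
at most $Ct^{-d-2}$.

Let $x_a\in A_{S_a}(X_a)$. If two of the sets $S_a$ meet, put $\mu_z(x)=0$.
Otherwise represent the $x_a$ by measures with small supports, translate
these to the points $z_a$, and take their product. By (T2) this is a
measure with values in $\mathcal H_S([X]_z)$, where $S=\bigcup_aS_a$.
Define $\mu_z(x)$ to be its class. An element of $\Gamma_S([X]_z)$ is
admissible in each cluster of variables separately. So (\ref{int}) shows
that $\mu_z(x)$ does not depend on the measures.

\begin{propo}
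$A$ is a system.
\end{propo}
\pf Holomorphy is clear. Moderate growth follows by using the measures
(\ref{small}), with $t$ one third of the least of $1$ and the distances
$|z_a-z_b|$. For (S2), differentiate under the integral, and expand the
powers of $z_a+\zeta$ in the coordinates $\zeta$ of the cluster $a$.

In (S3), the product of the last $s$ translated measures, regarded as a
measure centered at $z_r$, has class $\mu_\eta(y)$. Integrate a section
$F$ over the first $r-1$ clusters, which we take to be very small. The
result is admissible on a polydisc centered at $z_r$ containing the support
of that measure. Now (\ref{int}) is (S3). If two of the sets of letters
meet, both sides vanish. \epfv

For $g:G_k\to X$, let $\phi_k(g)\in A_{\{k\}}(X)_0$ be evaluation on $g$ at
$z_k=0$, and put $\phi_k=\phi_k(\id)$. These vectors are killed by $L(m)$
for $m\ge1$. For distinct letters,
\begin{equation}\label{eval}
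\langle F,h_*\mu_z((\phi_i)_{i\in S})\rangle=F_z(h).
\end{equation}
The components of these point evaluations span $A_S(X)$. Hence
\begin{equation}\label{span}
A_S(X)\ \mbox{is spanned by the}\ g_*u,\qquad
u\in A_S(G),\quad G\in\G,\quad g:G\to X;
\end{equation}
one may take $G=\bigotimes_{i\in S}G_i$.

We also need a quantitative form of Dong's lemma.

\begin{lemma}\label{dong}
Let $u\in A_T(G)$ have degree at most $k$, where $k\ge0$. Let $R$ be
disjoint from $T$, and let $F\in\Gamma_{T\cup R}(X)$. Insert $u$ at the
point $z_0$. Then, on bounded sets,
\[
|\langle F,h_*\mu_z(u,(\phi_i)_{i\in R})\rangle|
\le C\|h\|\prod_{i\in R}|z_0-z_i|^{-k-b_T-\sum_{j\in T}N_{ji}}
\prod_{i<j\in R}|z_i-z_j|^{-N_{ij}}.
\]
\end{lemma}
\pf Represent $u$ by (\ref{small}), with $t$ half the least of $1$ and the
numbers $|z_0-z_i|$. The mass of the measure and the poles within $T$
contribute at most $Ct^{-k-b_T}$. Each point of the cluster is at distance
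at least $\frac12|z_0-z_i|$ from $z_i$. Finally,
$t^{-1}\le C\prod_{i\in R}|z_0-z_i|^{-1}$ on bounded sets. \epfv

We now choose the orders of the poles so that
\begin{equation}\label{N}
N_{ki}\ge k+b_{\{1,\dots,k-1\}}+\sum_{j<k,\ j\ne i}N_{ji}
\qquad\mbox{for all }i\ne k.
\end{equation}
This can be done recursively. Order the pairs by their larger element and
then by their smaller element. The two conditions on a given pair then
involve only earlier pairs.

\subsection{The data of the vertex operator algebra}

A {\it substitution} is a pair $\nu=(k,T)$ with
$T\subset\{1,\dots,k-1\}$. Let $U_\nu\subset A_T(G_k)$ be the
finite-dimensional subspace of degree at most $k$. It is a module for the
span of the $L(m)$, $m\ge0$, if we let $L(0)$ act by the degree. Induce the
dual module to $\vv$, obtaining $\C[\partial]\otimes U_\nu^*$ with
$\partial=L(-1)$. Put
\[
J_\nu=\C1\oplus(\C[\partial]\otimes U_\nu^*).
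\]
This is a commutative vertex algebra in which the second summand has square
zero and $Y(n,z)1=e^{z\partial}n$. Give the second summand the charge
$q_k-q_T$, which is positive and even. Put
\[
A^{[k]}=\coprod_{k\notin S}A_S,\qquad B_\nu=A^{[k]}\otimes J_\nu .
\]
These are systems. Let $u$ run through a homogeneous basis of $U_\nu$, with
dual basis $u^*$. The vector $\sum_uu\otimes u^*\in B_\nu(G_k)$ has charge
$q_k$ and degree $0$, and it is killed by $L(m)$ for $m\ge1$.

\begin{propo}\label{subst}
There is a homomorphism $\rho_\nu:A\to B_\nu$ such that
\[
\rho_\nu(x)=x\otimes1\quad(x\in A^{[k]}(X)),\qquad
\rho_\nu(\phi_k)=\sum_uu\otimes u^*.
\]
\end{propo}
\pf Put $\psi_k=\sum_uu\otimes u^*$, and $\psi_i=\phi_i\otimes1$ for
$i\ne k$. For a set $S$ of letters and a homogeneous functional $w$ on
$B_\nu(X)$, define
\begin{equation}\label{Fw}
F^w_z(h)=\langle w,h_*\mu_z((\psi_i)_{i\in S})\rangle .
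\end{equation}
If $k\notin S$, this section is admissible by (\ref{eval}). If $k\in S$ and
$S$ meets $T$, it is zero. Otherwise it is admissible by Lemma \ref{dong}
and (\ref{N}), since $J_\nu$ contributes only a polynomial in $z_k$. By
(S2), the map $w\mapsto F^w$ preserves degree and commutes with $\vv$.
Define $\rho_\nu$ on $A_S(X)$ to be its transpose. Thus $\rho_\nu[\m]$ is
the integral of $h_*\mu_z((\psi_i)_{i\in S})$ against $\m$.

Consider a product of vectors with disjoint sets of letters. Apply (S3) in
$B_\nu$ to one cluster at a time and integrate term by term. This shows that
$\rho_\nu$ preserves the product. If two of the sets share a letter, the
product of the images also vanishes. For a letter other than $k$ this
follows from the definition of $A$. For $k$ it follows because the second
summand of $J_\nu$ has square zero. \epfv

Now form the square-zero extension
\[
E=A\oplus\coprod_\nu B_\nu .
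\]
A product with all its arguments in $A$ is computed in $A$. If exactly one
argument lies in some $B_\nu$, apply $\rho_\nu$ to the others and multiply
in $B_\nu$. All other products are zero. The axioms (S1)--(S3) follow from
those for $A$ and the $B_\nu$. Inside $E$, shift the charge of $B_\nu$ by an
odd integer $\epsilon_\nu>k+2$, taking these integers to be distinct.

The part of $E$ of even charge is $A$, and the part of charge zero is
$A_\emptyset$. There are no negative charges. Each charge meets only
finitely many of the summands $A_S$ and $A_S\otimes J_\nu$. By Lemma
\ref{sections}, (\ref{q}) and the choice of $\epsilon_\nu$, all degrees in
charge $q>0$ are greater than $-q$. In particular, $E$ is a system.

Let $c\in\C$, and let $\hat E$ be the conformal system of central charge
$c-1$ given by Proposition \ref{induce}. Let
$V_L=\coprod_{q\in\Z}\mathcal F_q$ be the lattice vertex operator algebra
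of $L=\Z\alpha$, $\langle\alpha,\alpha\rangle=2$. Here $\mathcal F_q$ is the
Heisenberg module generated by $e^{q\alpha}$, of lowest weight $q^2$. We
define
\[
M(X)=\coprod_{q\ge0}\hat E(X)^{(q)}\otimes\mathcal F_q,\qquad V=M(\I).
\]

\begin{propo}\label{voa}
$V$ is a vertex operator algebra of central charge $c$, with $V_d=0$ for
$d<0$ and $V_0=\End(\I)$. Each $M(X)$ is a $V$-module, on which
$e^{2\pi iL(0)}=M(\theta_X)$.
\end{propo}
\pf The subspaces $M(X)$ of $\hat E(X)\otimes V_L$ are closed under
products and form a conformal system. In charge $q>0$ all degrees are
greater than $q^2-q$. Hence each degree is finite dimensional, there are no
negative degrees, and the part of degree zero is $\Hom(\I,X)$. Now use
Proposition \ref{va} and $L(0)=d+(\ell_X)_*$. \epfv

\subsection{Determination of the intertwining operators}

In this subsection we prove:

\begin{theo}\label{fusion}
For all objects $X,Y,Z$ of $\B$, the map $f\mapsto M(f)\circ\Y_{X,Y}$ is an
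isomorphism from $\Hom(X\otimes Y,Z)$ to the space of all intertwining
operators of type $\binom{M(Z)}{M(X)\;M(Y)}$.
\end{theo}

We write $Y(v,y)=\sum_jv_jy^{-j-1}$. For $\nu=(k,T)$, identify
$n\in J_\nu$ with $\one\otimes n\in B_\nu(\I)\subset\hat E(\I)$. By
construction,
\begin{equation}\label{n}
Y(n,y)x=x\otimes e^{y\partial}n\qquad(x\in A^{[k]}(X)).
\end{equation}
Write $e^\nu$ for the vector $\one\otimes1\in B_\nu(\I)$. It is killed by
$L(-1)$, so $Y(e^\nu,y)=e^\nu_{-1}$ is constant. This operator acts on
$A(X)$ as $\rho_\nu$.

The first lemma recovers $A_S(Z)$ inside the induced Virasoro module
$\hat A_S(Z)$.

\begin{lemma}\label{probe}
Let $\nu=(k,\emptyset)$ with $G_k=\I$, and let $0\ne n\in U_\nu^*$. Suppose
that $k\notin S$, that $\xi\in\hat A_S(Z)$, and that $n_j\xi=0$ for all
$j\ge0$. Then $\xi\in A_S(Z)$.
\end{lemma}
\pf The vector $n$ is primary of weight $0$, so
$[L(-m),Y(n,y)]=y^{1-m}\partial_yY(n,y)$. Filter the induced modules by the
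number of operators $L(-m)$, $m\ge2$. The associated graded spaces consist
of polynomials in variables $\tau_m$, $m\ge2$. Suppose that $\xi$ has
filtration degree $r\ge1$ and symbol $P$. By (\ref{n}), the singular part of
$Y(n,y)\xi$ has filtration degree at most $r-1$. Its symbol in that degree
is the singular part of
\[
-\sum_{m\ge2}y^{1-m}\,\frac{\partial P}{\partial\tau_m}
\otimes e^{y\partial}\partial n .
\]
For the largest $m$ occurring in $P$, the coefficient of $y^{1-m}$ is not
zero. This is a contradiction. \epfv

\noindent{\it Proof of Theorem \ref{fusion}}\hspace{2ex}
The map is injective by (\ref{eval}), Lemma \ref{sections} and Lemma
\ref{dense}. An intertwining operator is determined by its value at $z=1$,
which is a $P(1)$-intertwining map \cite[Proposition 4.8]{HLZ3}. So let
$\Phi:M(X)\otimes M(Y)\to\overline{M(Z)}$ be a $P(1)$-intertwining map. Its
Jacobi identity says that the matrix coefficients of
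\begin{equation}\label{three}
Y(v,y)\Phi(x,x'),\qquad\Phi(x,Y(v,y)x'),\qquad\Phi(Y(v,y-1)x,x')
\end{equation}
are the expansions at $\infty$, $0$ and $1$ of a single element of
$\C[y,y^{-1},(y-1)^{-1}]$.

\medskip
{\it Step 1: Removing the lattice.} The Jacobi identity for $\alpha(0)$
shows that $\Phi$ adds charges. For the other modes $\alpha(m)$, it reduces
all matrix coefficients to those between Heisenberg highest weight vectors,
by the same rules as for $V_L$. Thus $\Phi=I\otimes Y_{V_L}(\cdot,1)$, where
\[
I:\hat E(X)\otimes\hat E(Y)\to\overline{\hat E(Z)}
\]
adds charges. Suppose that $v,x,x'$ have charges $p,q,q'$. Evaluate
(\ref{three}) on $v\otimes e^{p\alpha}$, $x\otimes e^{q\alpha}$ and
$x'\otimes e^{q'\alpha}$, and take the highest weight component. We get the
three corresponding series for $I$, multiplied by the three expansions of
$(y-1)^{2pq}y^{2pq'}$. Dividing by this function, we see that $I$ satisfies
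the Jacobi identity for $\hat E(\I)$. In particular,
\begin{align}
v_jI(x,x')&=I(x,v_jx')+\sum_{i\ge0}\binom ji I(v_ix,x'),\label{comm}\\
I(v_{-1}x,x')&=\sum_{j<0}v_jI(x,x')+\sum_{j\ge0}I(x,v_jx').\label{iter}
\end{align}
It remains to show that $I=f_*\mu_{(1,0)}$ for some $f:X\otimes Y\to Z$.

\medskip
{\it Step 2: The map $I$ preserves $A$.} Let $x\in A_S(X)$ and
$x'\in A_{S'}(Y)$. The charge $q_S+q_{S'}$ is even. So $I(x,x')$ is zero or
lies in the completion of $\hat A_{S''}(Z)$, where
$q_{S''}=q_S+q_{S'}$. By (\ref{q}), a letter $k$ larger than those of $S$
and $S'$ does not belong to $S''$. Choose such a letter with $G_k=\I$, and
take $n$ as in Lemma \ref{probe}. By (\ref{n}) and (\ref{comm}), the
operators $n_j$, $j\ge0$, kill every component of $I(x,x')$. Hence
$I(x,x')\in\overline{A_{S''}(Z)}$.

\medskip
{\it Step 3: Substitution in the arguments.} For $\nu=(k,T)$ and a morphism
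$g$ with domain $G_k$, Proposition \ref{subst} and (\ref{n}) give
\[
e^\nu_{-1}\phi_k(g)=\sum_uu^*_{-1}\,g_*u .
\]
By (\ref{comm}) and (\ref{iter}), $e^\nu_{-1}$ commutes with $I$ in either
argument. The operators $u^*_j$, $j\ge0$, kill $A^{[k]}$. So the same two
formulas give, for $x\in A^{[k]}(X)$ and $x'\in A^{[k]}(Y)$,
\begin{align}
\rho_\nu I(\phi_k(g),x')&=\sum_uI(g_*u,x')\otimes e^\partial u^*,
\label{left}\\
\rho_\nu I(x,\phi_k(g))&=\sum_uI(x,g_*u)\otimes u^*.\label{right}
\end{align}
These hold provided that the values of $I$ on the right lie in
$\overline{A^{[k]}(Z)}$. By Step 2 this will be the case in each
application below.

\medskip
{\it Step 4: Two generators.} Let $i,j,k$ be distinct letters with $i<k$,
and take $\nu=(k,\{i\})$. Let $a:G_i\to G_k$, so that $\phi_i(a)\in U_\nu$.
For a polynomial $p$, the formula
$e^{y\partial}n\mapsto p(y)\,n(\phi_i(a))$, $n\in U_\nu^*$, defines a
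functional on $\C[\partial]\otimes U_\nu^*$. Pair (\ref{left}) with the
tensor product of $F\in\Gamma_{\{i,j\}}(Z)$ and this functional. By
(\ref{Fw}) and (\ref{eval}),
\begin{equation}\label{key}
\big\langle p(z_k)F^a,\ I(\phi_k(g),\phi_j(g'))\big\rangle
=p(1)\,\big\langle F,\ I(\phi_i(ga),\phi_j(g'))\big\rangle,
\end{equation}
where $F^a_z(h)=F_z(h\circ[a,\id]_z)$ and the variable $z_i$ is renamed
$z_k$.

Given $i\ne j$, choose a large $k$ with $G_k=G_i$, and take $a=\id$. Put
$\xi=I(\phi_i(g),\phi_j(g'))$. Comparing (\ref{key}) for $(p,F)$ and for
$(1,p(z_i)F)$, we obtain
\[
\langle p(z_i)F,\xi\rangle=p(1)\langle F,\xi\rangle .
\]
In the same way, (\ref{right}) gives
$\langle p(z_j)F,\xi\rangle=p(0)\langle F,\xi\rangle$.

We claim that $\xi$ is an evaluation at $(z_i,z_j)=(1,0)$. Put
$\kappa=\ell_{G_i\otimes G_j}-\ell_{G_i}\otimes\id-\id\otimes\ell_{G_j}$.
Let $\lambda$ run through a basis of $\Hom(G_i\otimes G_j,Z)^*$. The
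sections $h\mapsto\lambda(h\circ(z_i-z_j)^\kappa)$ are single valued,
homogeneous and of moderate growth, and they form a frame. In this frame,
the localization of $\Gamma_{\{i,j\}}(Z)$ at $z_i-z_j$ consists of all
sections with coefficients in $\C[z_i,z_j,(z_i-z_j)^{-1}]$. So if $F$
vanishes at $(1,0)$, then for large $m$
\[
(z_i-z_j)^mF\in(z_i-1)\Gamma_{\{i,j\}}(Z)+z_j\Gamma_{\{i,j\}}(Z).
\]
Hence $\langle F,\xi\rangle=\langle(z_i-z_j)^mF,\xi\rangle=0$. This proves
the claim. Thus there is a unique
$\lambda_{ij}(g,g')\in\Hom(G_i\otimes G_j,Z)$ such that
\[
\langle F,I(\phi_i(g),\phi_j(g'))\rangle=F_{(1,0)}(\lambda_{ij}(g,g')).
\]

Now (\ref{key}) with $p=1$ says that
\[
\lambda_{kj}(g,g')\circ(a\otimes\id)=\lambda_{ij}(ga,g').
\]
There is a similar identity in the second argument. Every object of $\G$
occurs for arbitrarily large letters. Taking $a=\id$ therefore shows that
$\lambda_{ij}$ depends only on the objects $G_i$ and $G_j$. For general $a$,
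the identities show that it is natural in them. By Lemma \ref{dense},
$\lambda_{ij}(g,g')=f\circ(g\otimes g')$ for a single morphism $f$.

Replace $I$ by $I-f_*\mu_{(1,0)}$, to which Steps 2 and 3 also apply. Then
$I(\phi_i(g),\phi_j(g'))=0$ whenever $i\ne j$. We must show that $I=0$.

\medskip
{\it Step 5: Arbitrary arguments.} Let $v\in A_T(G)$ and
$v'\in A_{T'}(G')$ be homogeneous, with $G,G'\in\G$. Let $g:G\to X$ and
$g':G'\to Y$. Choose letters $k<l$ with $G_k=G$ and $G_l=G'$, larger than
the letters of $T$ and $T'$ and than the degrees of $v$ and $v'$.

Apply (\ref{left}) with $\nu=(k,T)$ and $x'=\phi_l(g')$. Its left side is
zero, and the vectors $e^\partial u^*$ are linearly independent. Since
$v\in U_\nu$, we get $I(g_*v,\phi_l(g'))=0$. Now apply (\ref{right}) with
$\nu=(l,T')$ and $x=g_*v$. We get $I(g_*v,g'_*v')=0$. By (\ref{span}), $I$
vanishes on $A(X)\otimes A(Y)$.

If $I(x,x')=0$, then the first series in (\ref{three}), formed with $I$,
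vanishes. Hence so do the other two. Thus the set of pairs on which $I$
vanishes is stable under all modes in either argument. By (\ref{n}) and the
definition of $\hat E$, the subspace $A(X)$ generates $\hat E(X)$ as a
module. The same holds for $Y$, and so $I=0$. \epfv

\subsection{The braided monoidal category structure}\label{last}

\begin{theo}\label{main}
Let $\B$ satisfy Assumptions \ref{as1} and \ref{as2}. Then $\B$ is braided
monoidally equivalent to an HLZ category if and only if it has a twist.

More precisely, let $\theta$ be a twist and let $c\in\C$. There exist a
vertex operator algebra $V$ of central charge $c$, an HLZ category
$\mathcal C$ of $V$-modules and a linear braided monoidal equivalence
$M:\B\to\mathcal C$ such that $M(\theta_X)=e^{2\pi iL(0)}$. If
$\End(\I)=\C$, then $V$ is of CFT type. If the eigenvalues of $\theta$ have
absolute value $1$, then all the weights are real.
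\end{theo}
\pf Let $\Y$ and $\Y'$ be the intertwining operators of the tensor products
$W_1\boxtimes W_2$ and $W_2\boxtimes W_1$ in an HLZ category. The braiding
of \cite{HLZ8} is characterized by
\begin{equation}\label{R}
\mathcal R\,\Y(x,z)y=e^{zL(-1)}\Y'(y,e^{\pi i}z)x .
\end{equation}
Applying this twice and using the $L(0)$-conjugation formula, we have
\[
\mathcal R^2\,\Y(x,z)y=\Y(x,e^{2\pi i}z)y
=e^{2\pi iL(0)}\Y(e^{-2\pi iL(0)}x,z)e^{-2\pi iL(0)}y .
\]
By the universal property of the tensor product, $e^{2\pi iL(0)}$ is a
twist. This proves the necessity.

Conversely, take $V$ and $M$ as in Proposition \ref{voa}, and let
$\mathcal C$ be the full subcategory of modules isomorphic to some $M(X)$.
The assertions about $V$, $\theta$ and the weights follow from that
proposition.

A module map $M(Y)\to M(Z)$, composed with the vertex operator of $M(Y)$,
is an intertwining operator of type $\binom{M(Z)}{V\;M(Y)}$. Apply Theorem
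\ref{fusion} and evaluate on $\one$. We see that the module map is $M(f)$
for a unique $f$. So $M$ is fully faithful. By Theorem \ref{fusion} and
\cite[Proposition 4.8]{HLZ3}, we may therefore take
\[
M(X)\boxtimes_{P(z)}M(Y)=M(X\otimes Y),\qquad
x\boxtimes_{P(z)}y=\Y_{X,Y}(x,z)y .
\]
By naturality, $M(f)\boxtimes_{P(z)}M(f')=M(f\otimes f')$.

Next we prove the convergence conditions. By Theorem \ref{fusion} and
naturality, any product or iterate of intertwining operators in
$\mathcal C$ is obtained from the corresponding product or iterate of the
operators $\Y_{X,Y}$ by applying some $M(f)$. By (S3), both
\[
\Y_{X,Y\otimes Z}(x,z_1)\Y_{Y,Z}(y,z_2)w\quad\mbox{and}\quad
\Y_{X\otimes Y,Z}(\Y_{X,Y}(x,z_1-z_2)y,z_2)w
\]
converge absolutely, in their respective regions, to
$\mu_{(z_1,z_2,0)}(x,y,w)$ followed by a transport isomorphism. It does not
matter whether we sum over degrees or over weights. Indeed, each degree
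splits into weight spaces under finitely many idempotents, which are
polynomials in $\ell$ and can be absorbed into $f$.

For three operators, consider $\mu_{(z_1,sz_2,stz_3,0)}$ with
$|z_1|>|z_2|>|z_3|>0$, and insert the factors described after
(\ref{scale}) for both $s$ and $t$. We obtain a holomorphic function on a
product of two punctured discs containing $(1,1)$. By (S3), applied twice,
its Laurent series is the double series defining the product. This series
therefore converges absolutely. Its sum extends to a multivalued function
of finite determination and, by (S1), of moderate growth. So it has
expansions of regular singular type.

Where the product and the iterate of two operators both converge, comparing
the two transports gives the isomorphism in Part 3 of Definition \ref{hlz}.
It is unique. For if $M(f)$ kills all the vectors
$\mu_{(z_1,z_2,0)}(x,y,w)$, take $x,y,w$ of the form
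$\phi_i(g)\otimes e^{q_i\alpha}$, with three distinct letters. Then $f=0$ by
(\ref{eval}), Lemma \ref{sections} and Lemma \ref{dense}.

It remains to identify the data of Section 12.2 of \cite{HLZ8}. For real
$z_1>z_2>z_1-z_2>0$, both transports are the identity by (T1) and (T2). The
parallel transport isomorphisms along the positive real axis are also the
identity, by our choice of tensor products. Hence the associativity
isomorphism is the identity, as it is in $\B$. The unit isomorphisms are the
identity because $\Y_{\I,X}(\one,z)x=x$ and
$\Y_{X,\I}(x,z)\one=e^{zL(-1)}x$.

Finally, $\Y_{Y,X}(y,e^{\pi i})x$ is obtained from $\mu_{(-1,0)}(y,x)$ by
transport along a clockwise half-turn. By (T1) and (\ref{scale}),
\[
e^{L(-1)}\Y_{Y,X}(y,e^{\pi i})x=M(\beta_{X,Y})\,\Y_{X,Y}(x,1)y .
\]
So $\mathcal R=M(\beta_{X,Y})$ by (\ref{R}). All the data are thus the
images of those of $\B$. They satisfy the coherence conditions, and $M$ is a
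braided monoidal equivalence. \epfv

A finite ribbon category satisfies the second case of Assumption \ref{as2},
and the eigenvalues of its twist are roots of unity \cite{Et}. So we have:

\begin{corol}
Every finite ribbon category over $\C$ is ribbon equivalent to an HLZ
category of modules with rational weights, for a vertex operator algebra of
CFT type and any prescribed central charge. This includes every modular
tensor category, semisimple or not, and the category of finite-dimensional
modules for every finite-dimensional ribbon Hopf algebra.
\hspace{1em}$\square$
\end{corol}

The theorem also shows that the theory places no restriction on a single
braid group representation.

\begin{corol}
Let $\rho$ be a finite-dimensional representation of the braid group $B_n$.
There is an object $W$ of an HLZ category such that
$\End(W^{\boxtimes n})\cong\rho(\C B_n)$, with the braiding isomorphisms
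corresponding to the images of the braids.
\end{corol}
\pf Start from the linearized braid category, in which
$\End(X^{\otimes m})=\C B_m$ and the twist is given by the full twists. Take
the quotient by the kernel of $\rho|_{\C B_m}$ for $m\le n$, and by all of
$\C B_m$ for $m>n$. These form a tensor ideal, since the inclusions of $B_m$
on different sets of consecutive strands are conjugate. Adjoin finite direct
sums and apply Theorem \ref{main}. \epfv

The sufficient conditions in \cite{HLZ8} include closure under
contragredients and under images, the latter meaning that every quotient
module of an object is an object. These are not among the conclusions in
Definition \ref{hlz}, and they cannot be added to Theorem \ref{main}, even
for rigid abelian categories.

\begin{propo}\label{closure}
There is an abelian ribbon category satisfying Assumptions \ref{as1} and
\ref{as2} which is not linearly and monoidally equivalent to any HLZ
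category closed under images and contragredients.
\end{propo}
\pf Take the finite-dimensional $\C[t_1,t_2,\dots]$-modules on which every
$t_i$ is nilpotent and all but finitely many act as zero. Let the $t_i$ be
primitive, and use the usual symmetry and the trivial twist. The modules
$\C[t_1,\dots,t_m]/(t_1,\dots,t_m)^m$ generate this category, and
$\mathrm{Ext}^1(\I,\I)$ is infinite dimensional.

A category of $V$-modules closed under images and contragredients is closed
under submodules as well. So an equivalence would embed
$\mathrm{Ext}^1(\I,\I)$ in $\mathrm{Ext}^1_V(V,V)$. Given an extension of
$V$ by $V$, lift $\one$ to a vector $e$ of generalized weight $0$. The class
of $L(-1)e$ in $V_1/L(-1)V_0$ depends linearly on the extension. If it is
zero, we may choose $e$ with $L(-1)e=0$. Then $v\mapsto v_{-1}e$ is a module
map \cite[Section 4.7]{LL}, which splits the extension. Hence
$\dim\mathrm{Ext}^1_V(V,V)\le\dim V_1<\infty$, a contradiction. \epfv

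\begin{rema}\label{scope}
{\rm As in \cite{HLZ3}, our tensor products are universal among the objects
of $\mathcal C$. We do not claim that they are universal among all
$V$-modules, and the operators $\Y_{X,Y}$ need not be surjective. The vectors
of positive charge form a proper ideal of $V$, whose quotient, when
$\End(\I)=\C$, is the tensor product of a universal Virasoro algebra and a
Heisenberg algebra. So $V$ is neither simple nor $C_2$-cofinite. Theorem
\ref{main} shows that convergence and associativity of intertwining
operators impose nothing on a braided category beyond a twist. Any further
restriction, such as the one found in \cite{Sem}, has to come from
finiteness, simplicity or closure hypotheses on the algebra and its
modules.}
\end{rema}

\end{document}
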